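# Massive tree-level splitting functions at any multiplicity: scalar radiators and integrable remainders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decompose the tree-level $1\to n$ QCD splitting functions into scalar multipole radiators, weighted products of lower-order expressions, and a pure remainder. The decomposition is an exact identity for every $n$, every flavor channel and arbitrary quark masses. Previous results were limited to $n\le 3$. We prove that the remainder is power suppressed in all soft and quasi-collinear sub-limits, including simultaneous limits taken at any relative rate. Its absolute integral in four dimensions, over parent virtualities between $Q^2$ and $2Q^2$, is bounded independently of $Q$ and of the masses. This property is new already for $n=3$.

## I. Introduction

The radiation pattern inside bottom and charm jets enters flavor tagging and many measurements of top quark and Higgs boson properties. Its perturbative description rests on splitting functions with full mass dependence. At tree level, the massless functions are known for three [1,2] and four [3] partons, and the massive ones for three [4,5]. Recursive constructions reach higher multiplicities [6,7]. To use these functions in a subtraction scheme or a parton shower, one must also separate their overlapping singularities. Campbell, Höche, Knobbe, Preuss and Reichelt did so by writing the massless $1\to3$ functions in terms of scalar radiators, lower-order expressions and pure remainders [8]. Höche, LeBlanc, Roloff and Whitman extended this result to massive quarks [9], and the method has since been applied to double-real subtraction [10]. To our knowledge, no such decomposition exists beyond three partons. Here we construct one for any number of partons. We also strengthen its defining property: the remainders of Refs. [8,9] are sub-leading in each separate soft and collinear limit, while ours are absolutely integrable, uniformly in the quark masses.

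The main tool is an error bound for soft factorization that holds at all angles and for all masses. Multiple soft factorization itself is well established [2,11,12], and the soft currents have been studied for three and more gluons [13,14]. Our bound can be viewed as a quantitative form of color coherence [15]. For the collinear singularities we use the classic observation that two-particle irreducible kernels are less singular in a physical gauge [16]. Overlaps are removed by inclusion and exclusion, as in Zimmermann's forest formula [17] and its infrared analogues [18]. All-order counterterms defined through kinematical limits are discussed in Ref. [19]. In our construction, as in Refs. [8,9], every term is evaluated at the exact parton momenta.

Section II explains the problem and sets up the recursion. Section III derives the bounds on $n$-parton currents, and Sec. IV gives the scalar radiators. Section V contains the decomposition, Eq. (41), and the main results on its remainder, Eqs. (42) and (44). We conclude in Sec. VI.

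## II. Background, techniques and leading-order results

A remainder that is sub-leading in each separate limit need not be integrable. An example is the abelian fermionic remainder for $q\to g_1g_2q_3$, Eq. (48) of Ref. [9]. At $m=0$, its terms with a pole in $z_1$ or $z_2$ are

$$
C_F^2(1-\varepsilon)\left\{\frac{z_{12}^2}{z_1z_2}\left[\frac{s_{123}^2\,z_3}{2s_{13}s_{23}}-\frac{s_{123}}{s_{13}}(1-z_2)\right]+\frac{2z_1}{z_2}\left(\frac1{1-z_2}+\frac{z_3}{1-z_1}\right)\right\}+(1\leftrightarrow2).\tag{1}
$$

Write $s_{123}=\xi+\eta$ with $\eta=s_{23}/(1-z_1)$. The four-dimensional phase space is flat in $z_1,z_2,\xi,\eta$ and one azimuth. For $z_1\to0$ with the other variables fixed, we have $s_{13}\to z_3\xi$ and $s_{23}\to\eta$. The remainder then behaves as

$$
C_F^2(1-\varepsilon)\frac{z_2}{z_1}\left[\frac{(\xi+\eta)^2}{\xi\eta}-\frac{\xi+\eta}{\xi}-\frac{\xi+\eta}{\eta}+4\right]=4C_F^2(1-\varepsilon)\frac{z_2}{z_1},\tag{2}
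$$

and its integral at fixed $s_{123}$ diverges. In this region gluon 1 is soft, while the opening angle of partons 2 and 3 vanishes like $\sqrt{z_1}$ relative to the angle of gluon 1. Neither the soft nor the collinear limit alone probes this region, so Eq. (2) does not contradict Refs. [8–10]. It shows that integrability requires estimates that hold throughout phase space.

### A. Kinematics

We use light-front variables and their Galilean structure [20,21]. Scalar products are $ab=\frac12(a^+b^-+a^-b^+)-a_\perp\!\cdot b_\perp$, with $p^+=p\bar n\equiv z$ and $\bar n^2=0$. There are $d=2-2\varepsilon$ transverse dimensions. Identities are written for general $d$, and estimates are stated for $d=2$. The symbols $\lesssim$ and $O(\cdot)$ imply constants that depend only on the numbers of partons and colors, never on momenta or masses.

Let $N=\{1,\dots,n\}$ be the final state, normalized to $z_N=1$. A subset $S$ has momentum $p_S=\sum_{i\in S}p_i$. We call $S$ *neutral* if it has no net flavor. A non-empty $S$ is a *line* if it has the net flavor of a single parton, whose mass we denote by $m_S$. We define

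$$
v_S=\frac{p_{S\perp}}{z_S},\quad \mu_S=\frac{m_S}{z_S},\quad \Delta_S=p_S^2-m_S^2,\quad E_S=\frac{\Delta_S}{z_S},\quad v_{A,B}=v_A-v_B,\quad r_{A,B}=\frac{z_Az_B}{z_A+z_B}.\tag{3}
$$

With $\tilde s_{ij}=2p_ip_j$, the angle between two partons is

$$
\theta_{ij}^2=\frac{\tilde s_{ij}}{z_iz_j}=v_{i,j}^2+\mu_i^2+\mu_j^2 .\tag{4}
$$

For $i\ne j$, $\theta_{ij}$ is the Euclidean distance between the points $(v_i,\mu_ie_i)$ and $(v_j,\mu_je_j)$ of $\mathbb R^{d+n}$, where the $e_i$ are orthonormal. It therefore obeys the triangle inequality. We assume $z_i>0$ and $\theta_{ij}>0$, and set $\theta_{A,B}=\min_{i\in A,j\in B}\theta_{ij}$.

The on-shell conditions give $E_S=\sum_{i\in S}z_i(v_{i,S}^2+\mu_i^2)-z_S\mu_S^2$. For any branching of a line $S$ into lines $A$ and $B$, it follows that

$$
E_S=E_A+E_B+r_{A,B}\left[v_{A,B}^2+(\mu_A+\mu_B)^2\right].\tag{5}
$$

Apart from one parton that may carry its flavor, a line consists of gluons and of equal-mass pairs, for which $2m^2\le\tilde s_{ij}$. Hence

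$$
\sum_{i<j\in S}\tilde s_{ij}\le\Delta_S\le2\sum_{i<j\in S}\tilde s_{ij}.\tag{6}
$$

The quantity $z_S^{-1}\sum_{i<j}z_iz_j\theta_{ij}^2$ is the moment of inertia of the above points, with weights $z_i$, about their center of mass. It cannot decrease when points are added. For disjoint non-empty $A,B\subseteq S$ we thus obtain

$$
E_S\ge\frac1{z_A+z_B}\sum_{i\in A,\,j\in B}z_iz_j\theta_{ij}^2\ge r_{A,B}\max\left(\theta_{A,B}^2,\,v_{A,B}^2\right),\tag{7}
$$

where the bound by $v_{A,B}^2$ follows from convexity. Applying this to $A'$ and $A\setminus A'$ gives

$$
v_{A,A'}^2\le\frac{z_A-z_{A'}}{z_Az_{A'}}\,E_S\qquad\text{for }\emptyset\ne A'\subseteq A\subseteq S.\tag{8}
$$

### B. Tree-level techniques

Berends–Giele currents [11] are the coefficients of $e^{-ip_Sx}$ in the perturbative solution of the classical field equations [22]. They are multilinear in the external wave functions, which anticommute for quarks. We set $g_s=1$ and $\Pi=p+G$, where $p=i\partial$ and $G$ is the gluon field in the gauge $G^+=0$. The field equations are

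$$
(\Pi^2-m^2)\varphi=0,\qquad(\gamma\Pi-m)\Psi=0,\qquad[\Pi_\mu,[\Pi^\mu,\Pi^\nu]]=j^\nu\equiv T^a\,\bar\Psi\gamma^\nu T^a\Psi .\tag{9}
$$

The scalar $\varphi$ may have any mass and color representation. We treat it as an additional flavor, and a current contains at most one scalar.

Let $\beta=\gamma^0$, $\alpha^i=\gamma^0\gamma^i$, $\hat u=\alpha\cdot u_\perp$ and $\Psi_\pm=\frac12\gamma^0\gamma^\pm\Psi$. As usual [20], two field components are fixed by constraints:

$$
\Psi_-=\frac1z(\hat\Pi+\beta m)\Psi_+,\qquad \tfrac12G^-=v\cdot G_\perp-\Phi,\qquad \Phi=\frac1{z^2}\left(j^+-[G^j,zG^j]\right).\tag{10}
$$

Here $z$ and $v=p_\perp/z$ act as operators, and $j^+=2T^a\Psi_+^\dagger T^a\Psi_+$. The other components satisfy

$$
\begin{aligned}
(p^2-m^2)\varphi&=\mathcal V\varphi,\qquad \mathcal V=-\tfrac12\{z,G^-\}+\{p^j,G^j\}+G^jG^j,\\
(p^-+G^-)\Psi_+&=(\hat\Pi+\beta m)\,z^{-1}(\hat\Pi+\beta m)\Psi_+,\\
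p^2G^i&=\mathcal V_{\rm adj}G^i+v^i[G^j,zG^j]-[G^j,p^iG^j]+j^i-v^ij^+ .
\end{aligned}\tag{11}
$$

We rescale the coefficients of the fields according to

$$
(\phi_S,\;a_S,\;\psi_S,\;\bar\psi_S,\;c_S)=\frac{\prod_{i\in S}z_i}{z_S}\left(\varphi_S,\;G_{\perp S},\;\frac{(\Psi_+)_S}{\sqrt{z_S}},\;\frac{(\Psi_+^\dagger)_S}{\sqrt{z_S}},\;z_S\Phi_S\right).\tag{12}
$$

For a single parton, $\phi,a,\psi,\bar\psi$ are unit vectors in spin and color space, and $c=0$.

In the following, sums run over ordered partitions of $S$ into two or three non-empty sets, and $y_A=z_A/z_S$. Bold symbols act in the color representation of the object they multiply. Equations (10) and (11) become

$$
c_S=\sum_{A,B}r_{A,B}\left(2\sqrt{y_Ay_B}\;T^a\,\bar\psi_AT^a\psi_B-y_B[a_A^j,a_B^j]\right),\tag{13}
$$

$$
E_S\phi_S=\mathcal D_S[\phi]\equiv\sum_{A,B}y_A\left[2r_{A,B}\,v_{A,B}\cdot\mathbf a_B+(1+y_A)\mathbf c_B\right]\phi_A+\sum_{A,B,C}z_S\,y_Ay_By_C\;\mathbf a_B\cdot\mathbf a_C\,\phi_A,\tag{14}
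$$

$$
\begin{aligned}
E_S\psi_S={}&\sum_{A,B}\sqrt{y_A}\left\{r_{A,B}\left[2y_A\,v_{A,B}\cdot a_B+y_B\,\hat a_B(\hat v_{A,B}+\beta\mu_A)\right]+2y_Ac_B\right\}\psi_A\\
&+\sum_{A,B,C}y_Ar_{B,C}\sqrt{y_C}\;\hat a_A\hat a_B\psi_C,
\end{aligned}\tag{15}
$$

$$
\begin{aligned}
E_Sa_S^i={}&\mathcal D_S[a^i]+\sum_{A,B}r_{A,B}\,y_Ay_B\,v_{A,B}^i[a_A^j,a_B^j]\\
&+\sum_{A,B}r_{A,B}\sqrt{y_Ay_B}\;T^a\,\bar\psi_A\left[y_B\hat v_{A,B}\alpha^i-y_A\alpha^i\hat v_{A,B}+\alpha^i\beta(\mu_A+\mu_B)\right]T^a\psi_B\\
&+\sum_{A,B,C}y_Ar_{B,C}\sqrt{y_Ay_B}\;T^a\left(\bar\psi_A\alpha^iT^a\hat a_C\psi_B-\bar\psi_B\hat a_C\alpha^iT^a\psi_A\right).
\end{aligned}\tag{16}
$$

To obtain Eq. (15), set $w_S=\hat v_S+\beta\mu_S$ and use $w_S\hat a+\hat aw_A=2v_S\cdot a+\hat a(w_A-w_S)$, together with $w_A-w_S=y_B(\hat v_{A,B}+\beta\mu_A)$ and $v_{S,B}=y_Av_{A,B}$. The equation for $\bar\psi$ follows from Eq. (15) by reversing the order of the factors and the signs of $a$, $c$ and $\beta$.

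We write $J_S$ for any of the currents $\phi_S,\psi_S,\bar\psi_S,a_S$, and set $J_S=0$ if $S$ is not a line. It is a linear map from the external spin and color states to those of the parent. In the normalization of Refs. [2,9], the splitting functions are

$$
P_N^{ss'}=\left(\frac{\Delta_N}2\right)^{n-1}\frac{\operatorname{Tr}\rho_N^{ss'}}{n_c\prod_iz_i^2},\qquad\text{where}\qquad\rho_S^{ss'}=\sum_{\text{spins of }S}\left(J_S^{s}\right)^\dagger J_S^{s'}.\tag{17}
$$

The splitting tensor $\rho_S$ is an operator on the color space of $S$, and $n_c$ is the number of colors of the parent. The parent spin indices $s,s'$ are averaged for quarks, and they are transverse vector indices for gluons. We suppress them from now on. Gluon components along $\bar n$ are omitted, as in Ref. [9].

The vertices depend on the momentum of a line only through $z$ and $v$. An external parton can therefore be taken off shell by giving it a non-zero $E$ in Eq. (5). This is the shifted-momentum prescription of Refs. [8,9].

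### C. Quark and gluon initial states

For $n=2$ and $v=v_{1,2}$, Eqs. (14) and (15) give

$$
P_{\tilde q\to\tilde q}=\frac{2C_Fz_1^2v^2}{\Delta_{12}},\qquad \langle P^{\rm(f)}_{q\to q}\rangle\equiv\langle P_{q\to q}\rangle-P_{\tilde q\to\tilde q}=C_F(1-\varepsilon)\frac{z_1z_2^2(v^2+\mu_1^2)}{\Delta_{12}}.\tag{18}
$$

By Eq. (5), $z_1z_2(v^2+\mu_1^2)=\Delta_{12}-\Delta_1/z_1-\Delta_2/z_2$. This reproduces Eq. (10) of Ref. [9], including its off-shell terms. For on-shell partons, Eq. (16) gives the known tensors

$$
P^{ij}_{g\to q}=T_R\left[\delta^{ij}-\frac{4z_1^2z_2^2\,v^iv^j}{s_{12}}\right],\qquad P^{ij}_{g\to g}=2C_A\left[\left(\frac{z_1}{z_2}+\frac{z_2}{z_1}\right)\delta^{ij}+d\,z_1z_2\frac{v^iv^j}{v^2}\right].\tag{19}
$$

## III. One-to-$n$ splitting functions

Equations (13)–(17) determine all tree-level splitting functions. In this section we bound the currents and establish their soft factorization.

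### A. Size of individual diagrams

We measure currents against a sum over the spanning trees $T$ with vertex set $S$,

$$
M_S=\sum_T\prod_{(ij)\in T}\frac1{\theta_{ij}},\qquad M_{\{i\}}=1.\tag{20}
$$

Joining trees shows that $M_AM_B\le\theta_{A,B}M_{A\cup B}$ if $A$ and $B$ are disjoint, and that $M_AM_B\le M_{A\cup B}$ if they share exactly one parton. With the measure of Sec. V D, a term of size $M_N^2$ in $\rho_N$ has at most logarithmic singularities.

By Eq. (5), every cubic vertex is $\lesssim\sqrt{r_{A,B}E_S}$. We count the terms containing $c$ as quartic vertices, with $B$ and $C$ the two sources of $c$. Every quartic vertex is then bounded by a constant times

$$
y_Ar_{B,C}=\frac{\sqrt{y_Az_Bz_C}}{z_B+z_C}\;\sqrt{r_{B,C}\;r_{A,B\cup C}},\tag{21}
$$

where the first factor is smaller than one.

Assign one *link* $(A,B)$ to a cubic vertex, and two links $(B,C)$ and $(A,B\cup C)$ to a quartic vertex. Choosing one parton from each side of every link produces a spanning tree. We choose the closest pair. For any diagram $\mathcal G$ contributing to $J_S$, Eq. (7) gives

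$$
\|\mathcal G\|\lesssim\prod_{\text{links }(A,B)}\sqrt{\frac{r_{A,B}}{E_{S'}}}\le\prod_{\text{links }(A,B)}\frac1{\theta_{A,B}}\le M_S,\tag{22}
$$

where $S'$ is the parent line of the vertex that carries the link. In particular, $\|J_S\|\lesssim M_S$.

### B. Soft emission at arbitrary angles

The Wilson line of a parton $h$ that radiates a set $\sigma$ is defined by $U_h(\emptyset)=1$ and

$$
\mathcal E_h(\sigma)\,U_h(\sigma)=\sum_{\emptyset\ne B\subseteq\sigma}2\left(z_B\,v_{h,B}\cdot\mathbf a_B+\mathbf c_B\right)U_h(\sigma\setminus B),\qquad \mathcal E_h(\sigma)=\sum_{s\in\sigma}z_s\theta_{sh}^2.\tag{23}
$$

It acts on the color of $h$ and vanishes unless $\sigma$ is neutral. Equation (23) is the limit of Eq. (14) for $z_h\to\infty$ at fixed $v_h$ and $\mu_h$. Equation (22) does not depend on the normalization of the $z_i$, so it implies $\|U_h(\sigma)\|\lesssim M_{h\cup\sigma}$. For a set of emitters $K$ we define $U(\sigma|K)=\sum\bigotimes_{h\in K}U_h(\sigma_h)$. The sum runs over all ways of distributing $\sigma$ among the emitters, with empty $\sigma_h$ allowed.

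Let $S$ be the disjoint union of a non-empty hard set $K$ and a soft set $\sigma$, such that

$$
z_s\le\lambda\,z_h\qquad\text{for all }s\in\sigma,\ h\in K,\qquad 0<\lambda\le1.\tag{24}
$$

Then, **for all angles, flavors and masses,**

$$
\big\|J_S-J_K\,U(\sigma|K)\big\|\lesssim\sqrt\lambda\,M_S .\tag{25}
$$

If $\sigma$ is not neutral, this states that $J_S$ itself is suppressed. The example $g\to q\bar q$ with a soft quark shows that the power of $\lambda$ cannot be raised.

We prove Eq. (25) by induction on $|S|$. It is trivial if $\sigma$ is empty, and both terms vanish if $S$ is not a line. Otherwise, consider the recursion for $E_SJ_S$. By Sec. III A, each of its terms is $\lesssim E_SM_S$. We call a contribution negligible if it is $O(\sqrt\lambda E_SM_S)$.

*Vertices with a hard parton in every leg.* By induction, we may replace the current of each leg $A$ by $J_{A\cap K}U(A\cap\sigma|A\cap K)$ with negligible error. Only neutral sets $A\cap\sigma$ survive, so removing them does not change the flavor of any leg. Their removal changes the factors $z$, $y$, $r$ and $\mu$ by relative amounts $O(\lambda)$. By Eq. (8), it changes $v_A$ by $O(\sqrt{\lambda E_S/z_A})$. Since $r_{A,B}\le\min(z_A,z_B)$, a cubic vertex changes by $O(\sqrt{\lambda\,r_{A,B}E_S})$. All these changes are negligible. The remaining terms form the recursion for $J_K$, and their sum is $E_KJ_KU(\sigma|K)$.

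*Vertices with an entirely soft leg.* Such a leg has $y=O(\lambda)$. Every cubic term in Eqs. (14)–(16) contains at least the square root of this fraction, with one exception: the term $v_{A,B}\cdot a_B$ with $B$ soft.

For quartic terms, the first factor in Eq. (21) is $O(\sqrt\lambda)$ if $A$ is soft, or if exactly one of $B$ and $C$ is soft. In the remaining case $A$ is hard, and $B$ and $C$ are both soft. Relative to Eq. (21), the explicit quartic terms in Eqs. (14), (15) and (16) carry the factors $y_B+y_C$, $\sqrt{y_C}$ and $\sqrt{y_Ay_B}$, so they are negligible. Only the terms with $c$ survive.

The surviving terms are the same for scalars, quarks and gluons. Up to negligible corrections, they are

$$
\sum_{\emptyset\ne B\subseteq\sigma}2\left(z_B\,v_{A,B}\cdot\mathbf a_B+\mathbf c_B\right)J_A,\qquad A=S\setminus B.\tag{26}
$$

We replace $J_A$ by $J_KU(\sigma\setminus B|K)$, again by induction, and use color conservation, $\mathbf T^aJ_K=J_K\sum_{h\in K}\mathbf T_h^a$. In the term with $\mathbf T_h$ we then replace $v_A$ by $v_h$. This is a negligible change, because Eq. (8) gives $z_B|v_{A,h}|\le z_B\sqrt{E_S/z_h}\lesssim\sqrt{\lambda\,r_{A,B}E_S}$. The sum over $B$ is now given by Eq. (23). Combining both classes of vertices, we find

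$$
E_SJ_S=J_K\sum_{\{\sigma_h\}}\Big[E_K+\sum_{h\in K}\mathcal E_h(\sigma_h)\Big]\bigotimes_{h\in K}U_h(\sigma_h)+O(\sqrt\lambda E_SM_S).\tag{27}
$$

*Propagator.* If $\sigma$ is not neutral, the sum in Eq. (27) vanishes and the proof is complete. Otherwise we must show that the square bracket equals $E_S[1+O(\sqrt\lambda)]$. Equation (5) for the branching into $K$ and $\sigma$, with $z_\sigma=r_{K,\sigma}[1+O(\lambda)]$, gives

$$
E_S=E_K+\sum_{s\in\sigma}z_s\left(v_{s,K}^2+\mu_s^2+\mu_K^2\right)+O(\lambda E_S).\tag{28}
$$

For $|K|=1$ this is the required result. For $|K|\ge2$, let $\zeta=\min_{h\in K}z_h$. Equations (7) and (8) show that $v_{h,K}^2$ and $\theta_{hh'}^2$ are $\lesssim E_S/\zeta$ for all $h\ne h'$ in $K$. The same bound follows for $\mu_h^2\le\theta_{hh'}^2$ and for $\mu_K^2\le\max_h\mu_h^2$. Equation (7) also gives $v_{s,K}^2\lesssim E_S/z_s$. Replacing $(v_K,\mu_K)$ by $(v_h,\mu_h)$ in a term of Eq. (28) therefore changes it by $O(E_S\sqrt{z_s/\zeta})=O(\sqrt\lambda E_S)$. We make this replacement for each $s\in\sigma_h$, which produces the square bracket. Dividing Eq. (27) by $E_S$ proves Eq. (25).

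## IV. Scalar radiator functions

The Wilson lines serve only as a tool in the proofs. The decomposition itself uses the exact scalar radiators, which we now give for any number of emissions.

### A. Multi-parton radiator

Consider a scalar with the momentum, mass and color of parton $h$. We denote its current for the emission of a set $\sigma$ by $W_h(\sigma)=\varphi_{h\cup\sigma}$. Iterating the first of Eqs. (11) gives

$$
W_h(\sigma)=\sum_{(B_1,\dots,B_k)}\ \prod_{j=k}^{1}\frac{2z_{S_{j-1}}v_{S_{j-1},B_j}\cdot\mathbf G_{B_j}+(z_{S_{j-1}}+z_{S_j})\boldsymbol\Phi_{B_j}+(\mathbf G\cdot\mathbf G)_{B_j}}{\Delta_{S_j}}.\tag{29}
$$

The sum runs over ordered partitions of $\sigma$ into neutral sets, with $S_0=\{h\}$ and $S_j=S_{j-1}\cup B_j$. Factors with larger $j$ stand to the left. The transverse field $G$ and the potential $\Phi$ follow from Eqs. (12), (13) and (16). The current of a multipole is $\sum_{\{\sigma_h\}}\bigotimes_hW_h(\sigma_h)$.

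Squared currents are converted to invariants by writing each $v_S$ as a weighted average of the $v_i$ and using

$$
v_{i,j}\cdot v_{k,l}=\tfrac12\left(\theta_{il}^2+\theta_{jk}^2-\theta_{ik}^2-\theta_{jl}^2\right),\qquad\theta_{ii}^2=2\mu_i^2.\tag{30}
$$

For one gluon this gives

$$
\mathcal S_{i;k}(p_1)=\frac{4z_iz_k\,v_{i,1}\cdot v_{k,1}}{\tilde s_{i1}\tilde s_{k1}}=\frac{2z_i}{z_1\tilde s_{i1}}+\frac{2z_k}{z_1\tilde s_{k1}}-\frac{2\tilde s_{ik}}{\tilde s_{i1}\tilde s_{k1}},\tag{31}
$$

which is Eq. (30) of Ref. [9] for on-shell emitters.

### B. Three-gluon radiator

As an example beyond Ref. [9], we give the abelian radiator for three gluons emitted from $h$ and absorbed by $h'$. Let $\{j,k,l\}=\{1,2,3\}$, let $A$ be a set of gluons not containing $l$, and define

$$
u_{h,l}(A)=\frac{2z_{h\cup A}\,v_{h\cup A,\,l}}{\Delta_{h\cup A\cup l}},\qquad b_{h,l}=\frac{2u_{h,l}(\{j,k\})}{\Delta_{hjk}}+\frac{2u_{h,l}(\emptyset)}{\Delta_{h123}}.\tag{32}
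$$

For each of the six orderings $\omega$ of the gluons, let $u^\omega_{h,l}=u_{h,l}(A)$, with $A$ the gluons preceding $l$. The abelian part of Eq. (29) is $\sum_\omega\prod_l(u^\omega_{h,l}\cdot\epsilon_l)+\sum_l(\epsilon_j\cdot\epsilon_k)(b_{h,l}\cdot\epsilon_l)$. The sum over polarizations yields

$$
\begin{aligned}
\mathcal S^{\rm(ab)}_{h;h'}(p_1,p_2,p_3)={}&\sum_{\omega,\omega'}\prod_lu^\omega_{h,l}\cdot u^{\omega'}_{h',l}+\sum_{\omega,l}\left[(u^\omega_{h,j}\cdot u^\omega_{h,k})(u^\omega_{h,l}\cdot b_{h',l})+(h\leftrightarrow h')\right]\\
&+\sum_{l,l'}\left[1+(1-2\varepsilon)\delta_{ll'}\right]b_{h,l}\cdot b_{h',l'}.
\end{aligned}\tag{33}
$$

The abelian $1\to4$ splitting function of a massive scalar is $C_F^3(\Delta_{1234}/2)^3\,\mathcal S^{\rm(ab)}_{4;4}$.

### C. Radiation off a splitting configuration

To attach radiation to the partons of a non-empty subset $H\subseteq S$, we use the rescaled scalar currents:

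$$
R(S|H)=\sum_{\{\sigma_h\}}\bigotimes_{h\in H}\phi_{h\cup\sigma_h}=\Big(\prod_{s\in S\setminus H}z_s\Big)\sum_{\{\sigma_h\}}\bigotimes_{h\in H}\frac{z_h}{z_{h\cup\sigma_h}}W_h(\sigma_h).\tag{34}
$$

The sum distributes $S\setminus H$ among the emitters. The operator $R$ leaves the spins of $H$ unchanged, vanishes unless $S\setminus H$ is neutral, and obeys $R(S|S)=1$. The recoil factors $z_h/z_{h\cup\sigma_h}$ suppress the emission of hard partons by soft ones.

For $S=K\cup\sigma$ as in Eq. (24), we have

$$
\begin{aligned}
M_H\|R(S|H)\|&\lesssim M_S&&\text{for all }H,\\
M_H\|R(S|H)-R(K|H)U(\sigma|K)\|&\lesssim\sqrt\lambda\,M_S&&\text{for }H\subseteq K,\\
M_H\|R(S|H)\|&\lesssim\sqrt\lambda\,M_S&&\text{for }H\subseteq\sigma.
\end{aligned}\tag{35}
$$

The first line follows from Eq. (22), since each scalar current shares one parton with $H$. For the second, apply Eq. (25) to each scalar current. At a fixed distribution of the hard partons, the sum over distributions of $\sigma$ then combines the Wilson lines into $U(\sigma|K)$. In the third case, every term has a current that contains both a soft scalar and a hard parton. Its soft subset is not neutral, so Eq. (25) suppresses it.

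## V. Composition of one-to-$n$ splitting functions

We first remove all scalar radiation from the splitting tensor. We then remove the factorizable collinear terms from what is left.

### A. Spin-dependent components

Define tensors $\pi_S$ recursively by

$$
\rho_S=\sum_{\emptyset\ne H\subseteq S}R^\dagger(S|H)\,\pi_H\,R(S|H),\tag{36}
$$

with the spins of $S\setminus H$ summed. Under the color trace, $RR^\dagger$ is a scalar multipole insertion operator acting on $\pi_H$. The terms with $|H|=1$ are the scalar splitting functions. For two partons, $\pi$ gives $\langle P^{\rm(f)}_{q\to q}\rangle$, $P_{g\to q}$ and the last term of $P_{g\to g}$ in Eq. (19), in agreement with Refs. [8,9].

Iterating Eq. (36) gives the explicit solution

$$
\pi_S=\sum_{k\ge1}(-1)^{k-1}\sum_{\emptyset\ne H_1\subsetneq\dots\subsetneq H_k=S}\mathcal R^\dagger\rho_{H_1}\mathcal R,\qquad\mathcal R=R(H_2|H_1)\cdots R(H_k|H_{k-1}).\tag{37}
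$$

In particular, $\|\pi_S\|\lesssim M_S^2$. For every division $S=K\cup\sigma$ into non-empty sets that obeys Eq. (24), we have the stronger bound

$$
\|\pi_S\|\lesssim\sqrt\lambda\,M_S^2.\tag{38}
$$

The scalar radiators thus account for all leading soft singularities, at any multiplicity and at all angles.

To prove Eq. (38), we use induction on $|S|$ and examine the terms with $H\ne S$ in Eq. (36).

- If $H$ meets both $K$ and $\sigma$, the term is $O(\sqrt\lambda M_S^2)$ by induction.
- If $H\subseteq\sigma$, the same bound follows from the third line of Eq. (35).
- The terms with $H\subseteq K$ add up to $U^\dagger(\sigma|K)\,\rho_K\,U(\sigma|K)+O(\sqrt\lambda M_S^2)$. This follows from the second line of Eq. (35) and from Eq. (36) for the set $K$.

By Eq. (25), the last expression equals $\rho_S$ to the same accuracy. The only term left in Eq. (36) is $\pi_S$, which proves the bound.

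### B. Factorizable components

Expand all currents in Eq. (37) into diagrams. Then $\pi_N$ is a finite sum of terms $\pm\,\mathcal G^\dagger\mathcal G'$. Each $\mathcal G$ consists of blocks: one QCD diagram on $H_1$, and scalar diagrams that each share a single parton with the preceding blocks. Its links again define a spanning tree of $N$, so Eq. (22) applies to $\mathcal G$.

Let $C\subset N$ with $2\le|C|\le n-1$. Count the links of $\mathcal G$ at vertices whose parent line is contained in $C$. They define a forest on $C$, so there are at most $|C|-1$ of them. We call $C$ a *cluster* of $\mathcal G$ if there are exactly $|C|-1$. The operator $\Lambda_C$ keeps the terms of $\pi_N$ in which $C$ is a cluster of both $\mathcal G$ and $\mathcal G'$. These operators only select terms, and hence they commute.

The selected terms factorize exactly. For a diagram with a single block, the number of links counted above is $|C|$ minus the number of maximal lines of the diagram inside $C$. The set $C$ is therefore a cluster precisely when a propagator carries it. The sum of these diagrams is $J_{N/C}J_C$, where $N/C$ has the partons of $C$ replaced by one off-shell parton. It follows that $\Lambda_C\rho_N$ is a contraction of two lower-order splitting tensors in spin and color.

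For several blocks with parton sets $S_b$, the same counting gives two conditions for $C$ to be a cluster:

1. $\sum_b\max(|C\cap S_b|-1,0)=|C|-1$.
2. Each $C\cap S_b$ with at least two partons is carried by a propagator of block $b$.

The first condition depends only on the sets $S_b$. The second factorizes each block as before. Consequently, any non-empty product of the $\Lambda_C$ turns $\pi_N$ into a sum of products of scalar radiators and splitting tensors with fewer than $n$ partons, some of them off shell.

We attach a rational weight to each subset,

$$
\chi_C=\frac1{1+X^2\tau_C},\qquad\tau_C=\sum_{i<j\in C}\ \sum_{k\in C,\;l\notin C}\frac{\theta_{ij}^2}{\theta_{kl}^2},\qquad X=\frac1{n^2}\sum_{i\in N}\frac1{z_i}\ge1.\tag{39}
$$

It tends to one when $C$ becomes quasi-collinear at fixed momentum fractions. Damping factors for counterterms are also used in dipole subtraction [23]. The pure splitting remainder is

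$$
\rho_N^{(p)}=\prod_C\left(1-\chi_C\Lambda_C\right)\pi_N ,\tag{40}
$$

and $P_N^{(p)}$ follows from it by Eq. (17). Combining Eqs. (36) and (40), we obtain the decomposition

$$
\boxed{\;\rho_N=\sum_{\emptyset\ne H\subsetneq N}R^\dagger(N|H)\,\pi_H\,R(N|H)-\sum_{\mathcal F\ne\emptyset}\ \prod_{C\in\mathcal F}\left(-\chi_C\Lambda_C\right)\pi_N+\rho_N^{(p)}\;}\tag{41}
$$

where $\mathcal F$ runs over families of subsets $C$. Apart from the explicit weights, both sums contain only scalar radiators and lower-order splitting tensors.

### C. Kinematical limits of pure splitting remainders

Order the momentum fractions by size, and let $\lambda\le1$ now denote the smallest ratio of two consecutive ones. Let $\tau=\min_C\tau_C$. **For every $n\ge3$, every flavor channel, all masses and all phase-space points,**

$$
\big\|\rho_N^{(p)}\big\|\lesssim\min\left(\sqrt\lambda,\;X\sqrt\tau\right)M_N^2 .\tag{42}
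$$

The first entry vanishes when any proper subset becomes soft. The second vanishes when any proper subset becomes quasi-collinear at fixed momentum fractions.

We first show that

$$
\|\mathcal G\|\lesssim\sqrt{X\tau_C}\;M_N\qquad\text{if $C$ is not a cluster of }\mathcal G.\tag{43}
$$

Let $T$ be the spanning tree used in Eq. (22). There are two cases.

Suppose that $T$ has fewer than $|C|-1$ edges inside $C$. Then some $i,j\in C$ are joined in $T$ by a path that contains an edge $(kl)$ with $k\in C$ and $l\notin C$. Exchanging $(kl)$ for $(ij)$ gives another spanning tree. Hence $\prod_{e\in T}\theta_e^{-1}\le(\theta_{ij}/\theta_{kl})M_N\le\sqrt{\tau_C}\,M_N$.

Suppose instead that $T$ has $|C|-1$ edges inside $C$. Since $C$ is not a cluster, one of them, $(ij)$, belongs to a vertex whose parent line $S'$ contains a parton $l\notin C$. Equation (7) gives $E_{S'}\ge r_{i,l}\theta_{il}^2\ge\theta_{il}^2/(n^2X)$. Since $r_{A,B}\le1$, the factor for this link in Eq. (22) is $\lesssim\sqrt X/\theta_{il}\le\sqrt{X\tau_C}/\theta_{ij}$. This proves Eq. (43).

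Now choose $C$ with $\tau_C=\tau$. In Eq. (40), each term $\mathcal G^\dagger\mathcal G'$ is multiplied by $1-\chi_{C'}$ for every common cluster $C'$, and all these factors lie between zero and one. If $C$ is a common cluster, the term contains $1-\chi_C\le X\sqrt\tau$. If it is not, Eq. (43) supplies a factor $\sqrt{X\tau}\le X\sqrt\tau$. This gives the second bound in Eq. (42).

For the first bound, write $1-\chi_C\Lambda_C=(1-\chi_C)+\chi_C(1-\Lambda_C)$ and expand the product. The term $\prod_C(1-\chi_C)\,\pi_N$ is bounded by Eq. (38). Every other term contains some $\chi_C(1-\Lambda_C)$. By Eq. (43), such a term is $\lesssim\chi_C\sqrt{X\tau_C}\,M_N^2\le X^{-1/2}M_N^2$. Finally, $1/X\le n^2\min_iz_i\le n^2\lambda$. This completes the proof of Eq. (42).

### D. Phase-space integrals of pure splitting remainders

Up to a constant, the four-dimensional collinear phase space is

$$
d\Phi_N=\delta(1-z_N)\,\delta^2(p_{N\perp})\prod_i\frac{dz_i\,d^2p_{i\perp}}{z_i}.
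$$

We now show that

$$
\int_{Q^2\le\Delta_N\le2Q^2}d\Phi_N\left(\frac2{\Delta_N}\right)^{n-1}\big\|P_N^{(p)}\big\|\le c_n<\infty,\tag{44}
$$

**with $c_n$ independent of $Q$ and of all quark masses.**

For any spanning tree $T$, we can use the differences $v_e=v_{i,j}$ along its edges as integration variables. By Eq. (17), the integral is then bounded by that of $\|\rho_N^{(p)}\|$ with the measure

$$
\delta(1-z_N)\prod_i\frac{dz_i}{z_i}\prod_{e\in T}d^2v_e .\tag{45}
$$

We first combine the two bounds in Eq. (42). We have $\lambda^{n-1}\le\min_iz_i/\max_iz_i\le1/X$. Set $t=1/(4n)$, so that $(1-t)/(2n-2)\ge2t$. Then

$$
\min\left(\sqrt\lambda,X\sqrt\tau\right)\le\lambda^{(1-t)/2}\left(X\sqrt\tau\right)^t\le\left(\frac{\sqrt\tau}{X}\right)^t .\tag{46}
$$

This form controls soft and collinear limits taken at any relative rate.

Next we bound $\tau$. Let $\ell_1\le\dots\le\ell_{n-1}$ be the edge lengths of a minimal spanning tree for the distances $\theta_{ij}$. Equation (6) and the triangle inequality give $Q\le\max\theta_{ij}\le n\ell_{n-1}$. For some $k\le n-2$, we have $\ell_k/\ell_{k+1}\le(\ell_1/\ell_{n-1})^{1/(n-2)}$. Take $C$ to be the component containing edge $k$ in the forest formed by the first $k$ edges. Its diameter is at most $n\ell_k$. By minimality of the tree, its distance to $N\setminus C$ is at least $\ell_{k+1}$. Hence $\sqrt\tau\lesssim(\ell_1/Q)^{1/(n-2)}$.

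The length $\ell_1$ is the smallest of all angles, and $\theta_e\ge|v_e|$. With $b=t/[(n-1)(n-2)]$, Eqs. (42) and (46) therefore imply

$$
\big\|\rho_N^{(p)}\big\|\lesssim X^{-t}\sum_T\prod_{e\in T}\frac{\theta_e^{\,b-2}}{Q^b}\le X^{-t}\sum_T\prod_{e\in T}\frac{|v_e|^{b-2}}{Q^b}.\tag{47}
$$

The right-hand side does not depend on the masses. By Eq. (7), the integration region lies within $v_e^2\le2n^2XQ^2$. The integrals over the $v_e$ converge there, and they give a factor $\lesssim X^{b(n-1)/2}\le X^{t/2}$. What remains is $X^{-t/2}\lesssim\prod_iz_i^{t/(2n)}$, which is integrable with the measure (45). This proves Eq. (44).

Two consequences follow. By dominated convergence, the integral of the remainder over this range of $\Delta_N$ tends to its massless value as the masses vanish, in any order. It thus develops no divergent mass logarithms. Moreover, the integral over $Q_0^2\le\Delta_N\le Q^2$ grows at most like a single power of $\ln(Q^2/Q_0^2)$, at every multiplicity.

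### E. Gluon emission off quarks

We return to the example of Sec. II. For $q\to g_1g_2q_3$, Eq. (36) reads

$$
\langle P_{q\to ggq}\rangle=P_{\tilde q\to gg\tilde q}+\bigg[\frac{\Delta_{123}^2}{2\tilde s_{23}}\langle P^{\rm(f)}_{q\to q}(p_3,p_2)\rangle\sum_{i,k\in\{2,3\}}\mathbf T_i\mathbf T_k\,\kappa_i\kappa_k\,\mathcal S_{i;k}(p_1)+(1\leftrightarrow2)\bigg]+\langle P^{(\pi)}_{q\to ggq}\rangle.\tag{48}
$$

Here $\kappa_i=z_i/(z_{23}z_{1i})$ and $\langle P^{\rm(f)}_{q\to q}(p_3,p_2)\rangle=C_F(1-\varepsilon)z_2/z_{23}$. The color factors are $\mathbf T_3^2=C_F$, $\mathbf T_2^2=C_A$ and $\mathbf T_2\mathbf T_3=-C_A/2$. The last term is the contribution of $\pi_{123}$.

In the region of Eq. (2), we have $\kappa_i\to1$ and $\mathcal S_{i;k}\to4/(z_1\xi)$. The square bracket therefore behaves as

$$
2C_F^2(1-\varepsilon)\frac{z_2}{z_1}\frac{(\xi+\eta)^2}{\xi\eta}.\tag{49}
$$

The difference between the abelian quark and scalar functions, Eqs. (22) and (24) of Ref. [9], behaves in the same region as

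$$
C_F^2(1-\varepsilon)\frac{z_2}{z_1}\left[\frac{(\xi+\eta)^2}{\xi\eta}+\frac{\xi+\eta}{\xi}+\frac{\xi+\eta}{\eta}\right].\tag{50}
$$

The two expressions are equal, so the pole in Eq. (2) is absent from the abelian part of $\pi_{123}$. This checks Eq. (38) against an independent calculation, in a region where the soft and collinear limits are correlated.

The first new case is $q\to g_1g_2g_3q_4$, for which

$$
\rho_{N}=R^\dagger(N|4)R(N|4)+\sum_{i\le3}R^\dagger(N|i4)\,\pi_{i4}\,R(N|i4)+\sum_{i<j\le3}R^\dagger(N|ij4)\,\pi_{ij4}\,R(N|ij4)+\pi_{N}.\tag{51}
$$

The first three terms contain the scalar radiators for three, two and one gluon. The pure remainder follows from the last term by Eq. (40).

## VI. Conclusions

We have extended the decomposition of massive splitting functions into scalar radiators, lower-order expressions and pure remainders from three partons to any number of partons, in all flavor channels. The remainders obey a single bound that covers all soft and quasi-collinear sub-limits. They can be integrated in four dimensions over any bounded range of virtualities away from zero, and these integrals have a finite massless limit. The proofs rest on the soft factorization bound, Eq. (25), which makes no assumption about angles or masses.

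For $n=3$, our decomposition differs from that of Ref. [9]. It uses the recoil factors in Eq. (34) and the rational weights in Eq. (39), and it eliminates the non-integrable term in Eq. (2) from the remainder. For $n\ge4$, the results take the form of finite sums of explicit currents, which we have not expanded in invariants.

Our analysis is restricted to time-like splittings at tree level. A complete subtraction scheme also needs momentum mappings, the integrals of the factorized terms, and loop corrections. The case $n=4$ supplies the decomposition of the splitting functions that enter triple-real corrections with heavy quarks.
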